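\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}
\usepackage[text={160mm,229mm},centering]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\GG{\mathbb G}
\newcommand\bbS{\mathbb S}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\mfX{\mathfrak X}
\newcommand\mfB{\mathfrak B}
\newcommand\To{\longrightarrow}
\newcommand\onto{\twoheadrightarrow}
\newcommand\iso{\simeq}
\newcommand\RG{\mathrm R\Gamma}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\Fib{Fib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keythm}{Theorem}
\renewcommand\thekeythm{\Alph{keythm}}
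\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\begin{document}

\title[Window shifts and Grassmannian twists via two Koszul complexes]{Window shifts and Grassmannian twists\\ via two Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Segal proved that the window-shift autoequivalences of Grassmannian flops are twists and cotwists of explicit spherical functors. We give a short proof of their theorem, including the construction of the window equivalences. We apply the inverse twist and cotwist to the kernel of the flop, and the calculation reduces to pushing down two Koszul complexes along projective bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov showed that the two sides of a standard flop are derived equivalent, by pulling up to their common blow-up and pushing down \cite{BO}. For flops that come from variation of GIT there is a second source of equivalences, due to Herbst--Hori--Page \cite{HHP} and Segal \cite{Seg}. One lifts to a `window' in the derived category of the quotient stack, and then restricts to the other side. Comparing two windows gives an autoequivalence, which one would like to describe geometrically.

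Donovan and Segal \cite{DS} did this for Grassmannian flops. Let $V$ be a complex vector space of dimension $d$, and let $0<r<d$. Let $X_+$ be the total space of $\Hom(V,S)$ over the Grassmannian of $r$-dimensional subspaces $S\subset V$. Its flop $X_-$ is the total space of $\Hom(Q,V)$ over the Grassmannian of $r$-dimensional quotients $V\onto Q$. Both are open in a quotient stack $\mfX$, and Kapranov's bundles generate a sequence of windows $\cW_k\subset D^b(\mfX)$.

\begin{keythm}[Theorem \ref{thm.windows}]\label{A}
Each $\cW_k$ restricts by an equivalence to both sides of the flop, and so defines an equivalence $\psi_k\colon D^b(X_+)\to D^b(X_-)$.
\end{keythm}

The \emph{window shifts} are the autoequivalences $\omega_{k,l}=\psi_k^{-1}\psi_l$. Write $Y_\pm$ and $\omega^Y_{k,l}$ for the spaces and window shifts with $r-1$ in place of $r$. Two-step flags give a correspondence between $Y_+$ and $X_+$, introduced by Donovan \cite{Don}, and hence a functor $F\colon D^b(Y_+)\to D^b(X_+)$. The main theorem of \cite{DS} identifies its twist $T_F$ and its cotwist $C_F$.

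\begin{keythm}[Theorems \ref{thm.twist} and \ref{thm.cotwist}]\label{B}
The functor $F$ is spherical, and there are natural isomorphisms
$$T_F\iso\omega_{0,1},\qquad C_F^{-1}[-\sigma]\iso\omega^Y_{-1,0},\qquad\text{where }\sigma=2(d-r)+1.$$
\end{keythm}

These are \cite[Theorems 3.7, 3.12 and 3.13]{DS}. We reprove all three, allowing also $r=d$.

The original proof follows each generator of a window through the functors. It needs a family of Lascoux-type resolutions, computed by Borel--Weil--Bott, and then Littlewood--Richardson calculations to recognize the adjunction maps. We follow a single object instead: the kernel of $\psi_0^{-1}$, which is the structure sheaf of the variety of diagrams $V\onto Q\to S\subset V$. The only map to be recognized is then pull-back of functions. We compute its cone with one Koszul complex, and the cone of its adjoint with another. If $Q$ has rank $r$ the answer is the twist formula, and if $Q$ has rank $r-1$ it is the cotwist formula. The same variety, extended over $\mfX$, proves Theorem \ref{A}. Borel--Weil--Bott, the Littlewood--Richardson rule and Kapranov's theorem are not used.

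\medskip

Several ingredients come from earlier work. Buchweitz, Leuschke and Van den Bergh proved that this kernel gives an equivalence \cite[Theorem D]{BLV}. Its extension over $\mfX$, its relation to the window, and the use of the monoid $\End(S)$ are due to Ballard, Chidambaram, Favero, McFaddin and Vandermolen \cite{BCFMV}. In reproving what we need of this, we adapt Kapranov's resolution of the diagonal \cite{Kap}, and we exploit the discrepancy of the blow-up as one does for standard flops \cite{BO,Kaw}. The idea of composing the twist with the flop functor appears for standard flops in work of Addington, Donovan and Meachan \cite[Section 2]{ADM}. They compute the composite by mutating the semiorthogonal decomposition of a blow-up with smooth centre.

The closest work is that of Jiang and Zong \cite{JZ}, who prove the twist formula at the level of kernels for derived Grassmannians over arbitrary bases. As their introduction explains, they relate cotwists to twists through a common derived blow-up of two convolution spaces, deduce sphericality, and then compare flag functors with incidence functors. Our Lemmas \ref{lem.u} and \ref{lem.v} play the part of that last comparison, and we claim no priority for the identities in them. Our point is that for Grassmannian flops these two elementary lemmas are enough. They give the twist, the cotwist and sphericality together, with no derived geometry, no induction on the rank, and no calculation of the kernels of $FR$ or $RF$, where $R$ is the right adjoint of $F$.

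There are also general results expressing window shifts as mutations, and so as spherical twists \cite{HLS,SVdB}; see \cite{Toda} for the relevant decompositions in the Grassmannian case. The spherical functors there start from subcategories of equivariant derived categories, and a further comparison is needed to reach $F$.

\medskip

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec.examples} shows the idea on the 3-fold flop. The proofs do not depend on it.
\item Section \ref{sec.proofs} contains the definitions and the proofs.
\item Appendix \ref{app} states the general facts that we use.
\end{itemize}

\section{Examples and heuristics}\label{sec.examples}

\begin{notn}
Functors are derived, and $\Fib(f)=\Cone(f)[-1]$. An object is \emph{built from} a list of objects if it is an iterated extension of them. We suppress pull-backs of vector bundles and push-forwards along closed embeddings.
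\end{notn}

\subsection{The 3-fold flop}

Take $d=2$ and $r=1$. Then $\cW_k$ is generated by $\cO(k)$ and $\cO(k+1)$, and $T_F$ is the Seidel--Thomas twist \cite{ST} around $\cO_C$, where $C=\PP V$ is the zero section of $X_+$.

Fix a line $K\subset V$. The condition that $V\to S$ vanishes on $K$ defines a divisor in $\mfX$, whose structure sheaf $\{\cO(1)\to\cO\}$ lies in $\cW_0$. This divisor meets $X_-$ in a fibre $A\iso\C^2$. It meets $X_+$ in the blow-up $\tilde A$ of $A$ at the origin, with exceptional curve $C$. Since $\cO(1)$ is trivial on $A$, we get
$$\psi_0^{-1}(\cO_A)=\cO_{\tilde A},\qquad \psi_1^{-1}(\cO_A)=\cO_{\tilde A}(1)=\cO_{\tilde A}(-C).$$
As $\cO_C(-1)$ has no cohomology, $\RHom(\cO_{\tilde A},\cO_C)$ is spanned by the restriction map. Therefore
$$T_F^{-1}(\cO_{\tilde A})=\Fib(\cO_{\tilde A}\to\cO_C)=\cO_{\tilde A}(-C),$$
and $T_F^{-1}\psi_0^{-1}$ agrees with $\psi_1^{-1}$ on $\cO_A$.

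\subsection{Remarks on the general case}

To obtain an isomorphism of functors we let $K$ vary. The surface $\tilde A$ becomes the variety $B$ of diagrams $V\onto Q\xrightarrow{c}S\subset V$, and the curve $C$ becomes the divisor $D=\{\det c=0\}$. The triangle defining the inverse twist becomes
$$\cO_B(-D)\To\cO_B\To\cO_D,$$
whose first two terms are the kernels of $\psi_1^{-1}$ and $\psi_0^{-1}$. For $r>1$ the divisor $D$ is singular. It is resolved by choosing a hyperplane $H\subset S$ containing the image of $c$, and this is how the functor $F$ enters.

\section{Proofs}\label{sec.proofs}

\subsection{Windows and their kernels}

Let $S$ be a vector space of dimension $r$, with $0\le r\le d$, and put $n=d-r$. Write $(a,b)$ for a point of the stack
$$\mfX=[\Hom(S,V)\oplus\Hom(V,S)\,/\,\GL(S)].$$
Let $i_+\colon X_+\to\mfX$ be the open locus where $a$ is injective, and $i_-\colon X_-\to\mfX$ the open locus where $b$ is surjective. Representations of $\GL(S)$ give vector bundles on $\mfX$, and we set $\cO(1)=\det S^\vee$. On $X_-$ we denote the bundle $S$ by $Q$. It is pulled back from the Grassmannian $\GG$ of $r$-dimensional quotients of $V$, where we have the tautological sequence
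$$0\To K\To V\To Q\To0.$$

\begin{defn}
The window $\cW_k\subset D^b(\mfX)$ is the thick subcategory generated by the Schur powers $\bbS^\delta S^\vee(k)$ with $n\ge\delta_1\ge\dots\ge\delta_r\ge0$.
\end{defn}

Let
$$B=\{V\onto Q\xrightarrow{\ c\ }S\subset V\}$$
be the total space of $\Hom(Q,S)$ over the product of the two Grassmannians. Composing arrows embeds it as a closed subvariety of $X_-\times X_+$. It carries the line bundle
$$N=\det Q\otimes(\det S)^{-1}.$$

\begin{thm}\label{thm.windows}
For each $k\in\Z$ the restrictions $i_\pm^*\colon\cW_k\to D^b(X_\pm)$ are equivalences. If $\psi_k=i_-^*(i_+^*)^{-1}$ is the resulting equivalence, then $\psi_k^{-1}$ has Fourier--Mukai kernel $N^k\in D^b(X_-\times X_+)$.
\end{thm}

\begin{proof}
Let $\mfB\subset\GG\times\mfX$ be the zero locus of the section $b|_K$ of $K^\vee\otimes S$. This section cuts out the subbundle $\Hom(Q,S)\subset\Hom(V,S)$, so it is regular, and
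$$\mfB=\{V\onto Q\xrightarrow{\ c\ }S\xrightarrow{\ a\ }V\}$$
is smooth and irreducible. Let $p\colon\mfB\to\mfX$ be the projection, and let $q\colon\mfB\to X_-$ send a point to $(Q,ac)$. The locus $\mfB^\circ=p^{-1}(X_-)$ is where $c$ is invertible. There $c$ identifies $p$ with $q$, and both are isomorphisms onto $X_-$. Thus $p$ is projective and birational. Since $T_\GG=K^\vee\otimes Q$, its relative canonical bundle is
$$\kappa_p=\det(K^\vee\otimes S)\otimes\det(K^\vee\otimes Q)^{-1}=(\det S)^n\otimes(\det Q)^{-n}.$$

\emph{Step 1: $i_-^*$ is fully faithful on $\cW_0$.} Let $U=\bbS^\gamma S\otimes\bbS^\delta S^\vee$ be the bundle of maps between two generators. We must show that the restriction map
$$\RG(\mfX,U)\To\RG(\mfB,U\otimes\kappa_p)\To\RG(\mfB^\circ,U\otimes\kappa_p)=\RG(X_-,U)$$
is an isomorphism. The first arrow is induced by the Jacobian of $p$. It is an isomorphism by the projection formula and Fact \ref{fact.GR}, applied before dividing by $\GL(S)$.

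By a \v Cech argument, we may check the second arrow over an affine open set $O\subset\GG$ on which $Q$ is trivial. Then $c$ becomes an element of $\End(S)$. Over $O$, both $\mfB$ and $\mfB^\circ$ are quotients of affine varieties by $\GL(S)$, so there is no higher cohomology. The bundle $U\otimes\kappa_p$ is given by the representation
$$U\otimes(\det S)^n=\bbS^\gamma S\otimes\bbS^{(n-\delta_r,\dots,n-\delta_1)}S.$$
This is polynomial, meaning that the action extends from $\GL(S)$ to $\End(S)$. A section on $\mfB^\circ$ is an equivariant function $f(x,c,a)$ with values in this representation, where $x\in O$. Equivariance gives
$$f(x,c,a)=c\cdot f(x,1,ac),$$
and the right-hand side is regular for all $c\in\End(S)$. So $f$ extends uniquely to $\mfB$, as required.

\emph{Step 2: the inverse is $p_*q^*$.} The description of $\mfB^\circ$ gives $i_-^*p_*q^*\iso\id$. So it suffices to show that $p_*q^*$ takes values in $\cW_0$. The line bundle $\det Q$ is ample on $X_-$, since $X_-$ is affine over $\GG$. By Fact \ref{fact.gen} we need only consider line bundles $E$ pulled back from $\GG$. The Koszul resolution of $\cO_\mfB$ and Cauchy's formula (Fact \ref{fact.cauchy}) show that $p_*q^*E$ is built from shifts of the objects
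$$\RG(\GG,E\otimes\bbS^{\delta'}K)\otimes\bbS^\delta S^\vee,$$
where $\delta'$ is the transpose of the partition $\delta$. As $K$ has rank $n$, these vanish unless $\delta_1\le n$, so they lie in $\cW_0$.

\emph{Step 3: the remaining cases.} Tensoring with $\cO(k)$ shows that $i_-^*$ is an equivalence on $\cW_k$, with inverse
\begin{equation}\label{eq.lift}
E\longmapsto p_*\big(q^*E\otimes(\det Q)^k\otimes(\det S)^{-k}\big).
\end{equation}
Replacing $(V,S,a,b)$ by $(V^\vee,S^\vee,b^\vee,a^\vee)$ exchanges $X_+$ with $X_-$, and $\cW_k$ with $\cW_{-n-k}$. Hence $i_+^*$ is also an equivalence on every window. Finally $p^{-1}(X_+)=B$, so restricting \eqref{eq.lift} to $X_+$ gives the functor with kernel $N^k$.
\end{proof}

\subsection{The spherical functor}

From now on $0<r\le d$. We write $Y_\pm$, $\psi^Y_k$ and $N_Y$ for the above constructions in rank $r-1$, and $H$ for the tautological subbundle on $Y_+$. Let
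$$Z=\{H\subset S\subset V,\ \ b\colon V\to H\},\qquad \ell=S/H,$$
where $\dim H=r-1$ and $\dim S=r$. Forgetting $S$ or $H$ gives projective morphisms
$$Y_+\xleftarrow{\ \pi\ }Z\xrightarrow{\ j\ }X_+.$$
The map $\pi$ is the bundle of lines in $V/H$, which has rank $n+1$, and $\ell$ is its tautological subbundle. So $\pi^*$ is fully faithful, with a left adjoint $\pi_!$. By adjunction and the projection formula,
\begin{equation}\label{eq.shriek}
\pi_!(\pi^*E\otimes\ell^{-i})=E\otimes(\pi_*\ell^{\,i})^\vee.
\end{equation}

\begin{defn}\label{defn.twists}
Let $F=j_*\pi^*$, with left adjoint $L=\pi_!j^*$ and right adjoint $R=\pi_*j^!$. Its \emph{twist} and \emph{cotwist} are
$$T_F=\Cone(FR\to\id),\qquad C_F=\Cone(\id\to RF),$$
with cones taken on kernels. We call $F$ \emph{spherical} if both are equivalences.
\end{defn}

\begin{thm}\label{thm.twist}
There is a natural isomorphism $T_F\iso\omega_{0,1}$.
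\end{thm}

\begin{thm}\label{thm.cotwist}
The cotwist $C_F$ is an equivalence, and there is a natural isomorphism $C_F^{-1}[-\sigma]\iso\omega^Y_{-1,0}$, where $\sigma=2n+1$.
\end{thm}

We will compute the left adjoints of $T_F$ and $C_F$. By Fact \ref{fact.kernels}(i) these are
$$T'=\Fib(\eta\colon\id\to FL),\qquad C'=\Fib(\epsilon\colon LF\to\id).$$

\subsubsection{Analysis of the correspondence}

Let $M$ be either $X_-$ or $Y_-$. It carries a sequence $0\to K\to V\to Q\to0$, in which $Q$ has rank $s=r$ or $s=r-1$ respectively. We take the product of everything with $M$, keeping the names $\pi$, $j$, $F$ and $L$. Consider the smooth closed subvarieties
\begin{align*}
B_X&=\{V\onto Q\to S\subset V\}&&\subset M\times X_+,\\
B_Y&=\{V\onto Q\to H\subset V\}&&\subset M\times Y_+,\\
B_Z&=\{V\onto Q\to H\subset S\subset V\}&&\subset M\times Z.
\end{align*}
The variety $B$ of Theorem \ref{thm.windows} is $B_X$ when $M=X_-$, and its analogue in rank $r-1$ is $B_Y$ when $M=Y_-$.

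We have $B_Z=\pi^{-1}(B_Y)$, so $F\cO_{B_Y}=j_*\cO_{B_Z}$. Also $j$ maps $B_Z$ into $B_X$. Pull-back of functions therefore gives a morphism $u$, and we let $v$ be its adjoint:
$$u\colon\cO_{B_X}\To F\cO_{B_Y},\qquad v\colon L\cO_{B_X}\To\cO_{B_Y}.$$

\begin{lem}\label{lem.u}
If $M=Y_-$ then $u$ is an isomorphism. If $M=X_-$ then $\Fib(u)\iso N$.
\end{lem}

\begin{lem}\label{lem.v}
If $M=X_-$ then $v$ is an isomorphism. If $M=Y_-$ then $\Fib(v)\iso N_Y^{-1}[\sigma]$.
\end{lem}

Both proofs take place on the bundle $g\colon P\to M\times X_+$ of hyperplanes $H\subset S$. This is the bundle of lines in $S^\vee$, with tautological subbundle $\ell^{-1}$. Putting $P_B=g^{-1}(B_X)$, we have a diagram
$$\begin{tikzcd}
B_Z\arrow[r,hook]\arrow[d,hook] & P_B\arrow[r]\arrow[d,hook] & B_X\arrow[d,hook]\\
M\times Z\arrow[r,hook] & P\arrow[r,"g"] & M\times X_+
\end{tikzcd}$$
whose bottom row is $j$. Here $M\times Z\subset P$ is the zero locus of $V\to S\to\ell$, and $B_Z\subset P_B$ is the zero locus of $Q\to S\to\ell$. Both sections are regular, since they cut out the subbundles $\Hom(V,H)\subset\Hom(V,S)$ and $\Hom(Q,H)\subset\Hom(Q,S)$.

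\begin{proof}[Proof of Lemma \ref{lem.u}]
The map $u$ is obtained by applying $g_*$ to $\cO_{P_B}\to\cO_{B_Z}$. By the Koszul resolution of $\cO_{B_Z}$ on $P_B$, the object $\Fib(u)$ is built from
$$\cO_{B_X}\otimes\wedge^iQ\otimes g_*\ell^{-i}\,[i-1],\qquad 1\le i\le s.$$
By Fact \ref{fact.proj} the terms with $i<r$ vanish. If $M=Y_-$ there are no others. If $M=X_-$ there is one more, with $i=r$, and it equals $N$ because $g_*\ell^{-r}=(\det S)^{-1}[1-r]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.v}]
Viewed on $P$, the object $j^*\cO_{B_X}$ is $\cO_{M\times Z}\otimes\cO_{P_B}$. This is the Koszul complex of $V\otimes\ell^{-1}\to\cO$, restricted to $P_B$. There the map factors through $Q\otimes\ell^{-1}$, so Fact \ref{fact.excess} gives
$$\cH^{-i}(j^*\cO_{B_X})=\cO_{B_Z}\otimes\wedge^iK\otimes\ell^{-i}.$$
The map $w\colon j^*\cO_{B_X}\to\cO_{B_Z}$ adjoint to $u$ sends $1$ to $1$, so it is an isomorphism on $\cH^0$. Hence $\Fib(w)$ is built from the objects $\cH^{-i}[i]$ with $i\ge1$. Now $v$ is $\pi_!(w)$ followed by the isomorphism $\pi_!\pi^*\cO_{B_Y}\to\cO_{B_Y}$. So by \eqref{eq.shriek}, $\Fib(v)$ is built from
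$$\cO_{B_Y}\otimes\wedge^iK\otimes(\pi_*\ell^{\,i})^\vee\,[i],\qquad1\le i\le d-s.$$
By Fact \ref{fact.proj} the terms with $i\le n$ vanish. If $M=X_-$ there are no others. If $M=Y_-$ there is one more, with $i=n+1$. Since $\pi_*\ell^{\,n+1}=\det(V/H)[-n]$, it is the shift by $2n+1$ of the line bundle
$$\det K\otimes\det(V/H)^{-1}=(\det Q)^{-1}\otimes\det H=N_Y^{-1}$$
on $B_Y$.
\end{proof}

\subsubsection{Twist}

\begin{proof}[Proof of Theorem \ref{thm.twist}]
Take $M=X_-$. By adjunction $u=F(v)\circ\eta$, and $v$ is an isomorphism by Lemma \ref{lem.v}. So Lemma \ref{lem.u} gives
$$\Fib(\eta\colon\cO_{B_X}\to FL\cO_{B_X})\iso\Fib(u)\iso N.$$
By Theorem \ref{thm.windows} and Fact \ref{fact.kernels}(ii), the left-hand side is the kernel of $T'\psi_0^{-1}$ and the right-hand side is the kernel of $\psi_1^{-1}$. Thus $T'\iso\psi_1^{-1}\psi_0$. This is an equivalence, so its right adjoint $T_F$ is its inverse $\omega_{0,1}$.
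\end{proof}

\subsubsection{Cotwist}

\begin{proof}[Proof of Theorem \ref{thm.cotwist}]
Take $M=Y_-$. By adjunction $v=\epsilon\circ L(u)$, and $u$ is an isomorphism by Lemma \ref{lem.u}. So Lemma \ref{lem.v} gives
$$\Fib(\epsilon\colon LF\cO_{B_Y}\to\cO_{B_Y})\iso\Fib(v)\iso N_Y^{-1}[\sigma].$$
As before, these are the kernels of $C'(\psi^Y_0)^{-1}$ and $(\psi^Y_{-1})^{-1}[\sigma]$. Thus $C'\iso\omega^Y_{-1,0}[\sigma]$. This is an equivalence, so its right adjoint $C_F$ is an equivalence with inverse $C'$.
\end{proof}

\appendix
\section{Standard facts}\label{app}

Varieties here are smooth and quasi-projective over $\C$.

\begin{fact}[{\cite[Exercise III.8.4]{Har}}]\label{fact.proj}
Let $f$ be the projection from the bundle of lines in a vector bundle $E$ of rank $m\ge1$, and let $\lambda$ be the tautological subbundle. Then
$$f_*\cO=\cO,\qquad f_*\lambda^i=0\quad(0<i<m),\qquad f_*\lambda^m=\det E\,[1-m].$$
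\end{fact}

\begin{fact}[Excess intersection, cf.\ {\cite[VII, 2.5]{SGA6}}]\label{fact.excess}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of vector bundles, and let $E''\to\cO$ be dual to a regular section with zero locus $\Sigma$. Then the Koszul complex of the composite $E\to\cO$ has $\cH^{-i}=\wedge^iE'|_\Sigma$.

Indeed, the subsheaf $\wedge^iE'\subset\wedge^iE$ consists of cycles, so it maps to $\cH^{-i}$. Locally the sequence splits, and the complex is the tensor product of $\wedge^\bullet E'$, with zero differential, and the Koszul resolution of $\cO_\Sigma$. So this map identifies $\cH^{-i}$ with $\wedge^iE'|_\Sigma$.
\end{fact}

\begin{fact}\label{fact.GR}
For a projective birational morphism $p$ of smooth varieties, with relative canonical bundle $\kappa_p$, the Jacobian induces an isomorphism $\cO\to p_*\kappa_p$. In degree zero this holds because the Jacobian divisor is exceptional. In higher degrees it is Grauert--Riemenschneider vanishing \cite[Theorem 4.3.9]{Laz}.
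\end{fact}

\begin{fact}[{\cite[Theorem 4]{Orl}}]\label{fact.gen}
The powers of an ample line bundle on $X$ generate $D^b(X)$ as a thick subcategory.
\end{fact}

\begin{fact}[Cauchy's formula, {\cite[Section 2.3]{Wey}}]\label{fact.cauchy}
For vector bundles $E_1$ and $E_2$ we have $\wedge^i(E_1\otimes E_2)=\bigoplus_{|\delta|=i}\bbS^{\delta'}E_1\otimes\bbS^\delta E_2$.
\end{fact}

\begin{fact}\label{fact.kernels}
Let $F\colon D^b(Y)\to D^b(X)$ be any Fourier--Mukai functor whose kernel has support proper over both factors. It has adjoints $L$ and $R$ of the same kind, and the adjunctions hold at the level of kernels \cite{CW,AL12}. This gives meaning to $T_F$, $C_F$, $T'$ and $C'$, and has two formal consequences.
\begin{enumerate}
\item[(i)] $T'$ and $C'$ are left adjoint to $T_F$ and $C_F$ \cite[Section 5]{AL17}. Passing to left adjoints reverses triangles of kernels, and turns $FR\to\id$ into $\eta$ and $\id\to RF$ into $\epsilon$.
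\item[(ii)] For any variety $M$, convolution makes $L$ and $F$ an adjoint pair between $D^b(M\times X)$ and $D^b(M\times Y)$. Convolution is exact and corresponds to composition of functors. So if $\Phi$ has kernel $\cE\in D^b(M\times X)$, then $T'\Phi$ has kernel $\Fib(\eta\colon\cE\to FL\cE)$. Likewise, if $\Phi$ has kernel $\cE\in D^b(M\times Y)$, then $C'\Phi$ has kernel $\Fib(\epsilon\colon LF\cE\to\cE)$.
\end{enumerate}
\end{fact}

\end{document}
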